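\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\field}{\mathbf{k}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\fr}{fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{pbm}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\title[Robust characterization of block-decomposability]{A robust local
characterization of block-decomposability, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

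\begin{document}

\begin{abstract}
Lebovici, Lerch and Oudot showed that an $n$-parameter persistence module is a
direct sum of block modules as soon as all its restrictions to cubes are. We
prove a sharp quantitative form of their theorem. Let $n\geq 3$. If a module of
pointwise dimension at most $r$ over a finite grid fails the test on a
proportion $\gamma$ of the cubes, then it lies within $L^1$-distance
$C_n r\gamma^{1/n}$ of a block-decomposable module. The constant $C_n$ is
independent of the grid, of the field and of $r$. The exponent $1/n$ cannot be
improved, however the cubes are sampled. The case $\gamma=0$ gives back the
exact theorem in its full generality. The proof combines a quantitative version
of Horrocks' splitting criterion with random subgrids of all scales.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
Let $P=T_1\times\dots\times T_n$ be a product of totally ordered sets. In
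general the indecomposable persistence modules over $P$ cannot be classified,
so one looks for checkable conditions which force all summands of a module to
have a simple shape. The best understood shapes are the following.

\begin{defi}
A non-empty product of intervals $J_1\times\dots\times J_n\subseteq P$ is a
\emph{block} if
\begin{itemize}
\item every $J_i$ is upward-closed in $T_i$, or
\item every $J_i$ is downward-closed in $T_i$, or
\item $J_i=T_i$ for all indices $i$ but at most one (\emph{slab}).
\end{itemize}
A module is \emph{block-decomposable} if it is a direct sum of indicator
modules of blocks.
\end{defi}

These are the blocks of \cite{LLO}, with the inductive definition unfolded. For
$n=2$ they are the summands that occur in levelset persistence.
Block-decomposability can be read off the \emph{cubes}
$C(x,y)=\{x_1,y_1\}\times\dots\times\{x_n,y_n\}$, where $x,y\in P$. This is due
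to Cochoy and Oudot and to Botnan and Crawley-Boevey for $n=2$, and to
Lebovici, Lerch and Oudot for $n\geq3$.

\begin{theorem}[\cite{BCB,CO,LLO}]\label{thm:exact}
A pointwise finite-dimensional module over $P$ is block-decomposable if, and
only if, its restriction to every cube is.
\end{theorem}

On a grid of side $N$ there are on the order of $N^{2n}$ cubes, and
Theorem~\ref{thm:exact} says nothing about the structure of a module which
fails on even one of them. This matters for modules that have been perturbed,
and for grids so large that one can only inspect a sample of their cubes.

\begin{pbm}\label{pbm}
Suppose that the restrictions of $M$ to \emph{most} cubes are
block-decomposable. Is $M$ close to a block-decomposable module, with a bound
that does not deteriorate as the grid and the dimensions of $M$ grow? If so,
what is the best bound?
\end{pbm}

\subsection{Our contributions}
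We solve Problem~\ref{pbm} for all $n\geq3$. Let $P$ be finite, and let
$\mu=\mu_1\otimes\dots\otimes\mu_n$ be a product of probability measures of
full support, for instance the uniform measure. The \emph{cost} of a morphism
$f$ of modules over $P$ is
\[
\int_P\big(\dim\Ker f_x+\dim\Coker f_x\big)\,d\mu(x).
\]
We write $\Delta(M)$ for the infimum of the total cost of a zigzag of morphisms
joining $M$ to a block-decomposable module. We write $\gamma(M)$ for the
probability that the restriction of $M$ to $C(x,y)$ is not block-decomposable,
when $x$ and $y$ are drawn independently from $\mu$.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there is a constant $C_n$ with the following property. For
every finite $P$, every $\mu$ as above, and every module $M$ over $P$ of
pointwise dimension at most $r$, over any field,
\[
\Delta(M)\leq C_n\,r\,\gamma(M)^{1/n}.
\]
\end{theorem}

The trivial bound is $\Delta(M)\leq r$, so $\Delta(M)/r$ is the relative
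distance to block-decomposability. It is bounded in terms of $\gamma(M)$ and
$n$ alone. The bound is optimal up to the value of $C_n$, and no other way of
sampling cubes does better.

\begin{theorem}\label{thm:sharp}
For every $n\geq3$ there is a constant $c_n>0$ with the following property. Let
$N,m\geq1$, let $P=\{1,\dots,2N\}^n$ carry the uniform measure, and fix any
probability distribution on the cubes of $P$. Then some module $M$ of pointwise
dimension at most $r=(n-1)m$ satisfies $\Delta(M)\geq c_nr/N$, although its
restriction to a cube drawn from this distribution is block-decomposable with
probability at least $1-(2/N)^n$.
\end{theorem}

Theorem~\ref{thm:main} follows from a finer, two-sided estimate
(Theorem~\ref{thm:defect}), in which each cube is weighted by the dimension of
its middle Koszul homology. The proof does not use Theorem~\ref{thm:exact}.
Taking $\gamma(M)=0$ and applying a compactness argument yields that theorem
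over arbitrary totally ordered sets (Section~\ref{sec:recover}).

One consequence is that block-decomposability can be tested by sampling. If
$\Delta(M)\geq\varepsilon r$, then $O_n(\varepsilon^{-n})$ independent random
cubes include a failing one with probability at least $2/3$, whatever the size
of the grid. For $n=2$, adding a one-point axis gives
Theorem~\ref{thm:main} with exponent $1/3$. We do not claim that this exponent
is optimal for two parameters.

\subsection{Related work}
The closest result is the theorem of \cite{LLO}. From that paper we take the
use of Koszul complexes of cubes, and from \cite{BCB,CO,LLO} the use of kernels
and images along the axes. Hem \cite{Hem} gave another proof over finite grids,
by splitting a module into a projective part, an injective part, and a part
that is exact on squares. Our approximation consists of three parts of the same
kinds. For two parameters, Botnan, Lebovici and Oudot \cite{BLO} obtained a
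local characterization for rectangles. All these results assume that the local
condition holds without exception.

The distance we use is the path metric attached to the integral of the Hilbert
function, studied in \cite{BSS,GNOW}. The notion of a robust characterization
comes from property testing \cite{RS}; see \cite{DG} for tests of functions on
product sets. Lemma~\ref{lem:horrocks} is obtained by counting Betti numbers in
the resolution argument behind Horrocks' splitting criterion \cite{Hor}.

\section{Background}
This section fixes the notation. From now on $n\geq3$, and $a\lesssim b$ means
that $a\leq Cb$ for a constant $C$ depending only on $n$.

\subsection{Persistence modules}
A \emph{grid} is a product $P$ of $n$ non-empty totally ordered sets, and a
\emph{module} over $P$ is a functor from $P$ to finite-dimensional vector
spaces over a field $\field$. We write $\field_B$ for the indicator module of a
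block $B$, and $x[i\mapsto t]$ for the point $x$ with its $i$-th coordinate
replaced by $t$. A \emph{grid map} is a product of $n$ order-preserving maps.
Pullback along a grid map $\pi$, denoted by $\pi^*$, is exact and preserves
block-decomposability. Restriction to a subgrid is a special case.

A module is \emph{free} if it is a finite direct sum of modules $\field_{a^+}$,
where $a^+=\{x: x\geq a\}$. It is \emph{cofree} if it is a finite direct sum of
modules $\field_{a^-}$, where $a^-=\{x:x\leq a\}$. Free modules are projective,
cofree modules are injective, and both are block-decomposable. They are
exchanged by the pointwise duality $X\mapsto X^*$ between modules over $P$ and
over $P^{\mathrm{op}}$.

We also use grids whose axes are bounded real intervals. There \emph{all
modules are assumed to be constructible}, that is, isomorphic to pullbacks of
modules over finite grids. Constructibility is preserved by kernels, cokernels,
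finite sums, duals and pullbacks. It makes all the dimension functions
integrated below measurable. Unless another measure is specified, such a grid
carries the normalized Lebesgue measure $\mu$.

\subsection{The distance}
Put $\|X\|=\int\dim X(x)\,d\mu(x)$, so that a morphism $f$ has cost
$\|\Ker f\|+\|\Coker f\|$. Let $d(X,Y)$ be the infimum of the total cost of a
finite zigzag of morphisms from $X$ to $Y$. This is a pseudometric, and
$d(X\oplus Z,Y\oplus Z)\leq d(X,Y)$. The number $\Delta(X)$ is the distance
from $X$ to the class of block-decomposable modules. We denote by $\fr(X)$ the
infimum of the costs of single morphisms $F\to X$ with $F$ free.

\subsection{Cubes and Koszul complexes}
Let $C=C_1\times\dots\times C_n$ be a cube. Its \emph{directions} are the
indices $i$ with $|C_i|=2$, and $\dim C$ is their number. Cubes of dimension
$1$ and $2$ are \emph{edges} and \emph{squares}. The \emph{Koszul complex}
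$K_C(X)$ is the total complex of $X|_C$, with $X(v)$ in degree $k$ when $v$
differs from the top vertex of $C$ in exactly $k$ coordinates. We write
$H_k(C;X)$ for its homology and $h_k(C;X)=\dim H_k(C;X)$. For an edge, $H_1$
and $H_0$ are the kernel and the cokernel of the structure map. We use three
standard facts.
\begin{enumerate}
\item[(K1)] The functor $K_C$ is exact, so short exact sequences of modules
give long exact sequences in homology. The space $H_0(C;X)$ is the quotient of
$X(\max C)$ by the images along the edges of $C$ ending at $\max C$. It is
right exact in~$X$.
\item[(K2)] Fix $l$, and write $C[S]$ for $C$ with its $l$-th factor replaced
by $S$. For $s<t<u$ in $T_l$, the complex $K_{C[t,u]}(X)$ is the cone of
$K_{C[t]}(X)\to K_{C[u]}(X)$. By the octahedral axiom, it is also
quasi-isomorphic to the cone of $K_{C[s,t]}(X)\to K_{C[s,u]}(X)$.
\item[(K3)] We have $h_k(C;X^*)=h_{\dim C-k}(C;X)$.
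\end{enumerate}

\section{The middle-exactness defect}
In \cite{LLO} a module is called middle exact on a cube when its Koszul
homology vanishes outside the two extreme degrees. We measure by how much this
fails. For $A\subseteq\{1,\dots,n\}$, let $C_A(x,y)$ be the cube with factors
$\{x_i,y_i\}$ for $i\in A$ and $\{x_i\}$ for $i\notin A$. When $x,y$ are drawn
independently from $\mu$, we call $C_{\{l\}}(x,y)$ a \emph{random edge in
direction $l$}.

\begin{defi}
The \emph{defect} of $M$ on a cube $C$ and the \emph{mean defect} of $M$ are
\[
\df_C(M)=\sum_{0<k<\dim C}h_k(C;M),\qquad
\delta(M)=\sum_{|A|\geq2}\EE\,\df_{C_A(x,y)}(M).
\]
Here $x,y$ are drawn independently from $\mu$, and a term counts as zero if
$x_i=y_i$ for some $i\in A$.
\end{defi}

By (K3), $\delta(M^*)=\delta(M)$. Block-decomposable modules have defect zero
on every cube \cite{LLO}. Indeed, if $K_C(\field_B)$ is non-zero, it is a
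tensor product of two-term complexes, one for each direction $i$. The $i$-th
factor has no $H_1$ if $J_i$ is upward-closed, and no $H_0$ if $J_i$ is
downward-closed.

\begin{theorem}\label{thm:defect}
Let $P$ be a finite grid with a product probability measure of full support,
and let $M$ have pointwise dimension at most $r$. Then
\[
3^{-n}\,\delta(M)\ \leq\ \Delta(M)\ \lesssim\ r^{1-1/n}\,\delta(M)^{1/n}.
\]
\end{theorem}

This implies Theorem~\ref{thm:main}. The defect on $C_A(x,y)$ is at most
$2^{|A|}r$, and it vanishes when the restriction of $M$ to $C(x,y)$ is
block-decomposable. Hence $\delta(M)\leq3^nr\gamma(M)$.

\begin{proof}[Proof of the first inequality]
Factor a morphism $f\colon X\to Y$ through its image. By (K1),
\[
|\df_C(X)-\df_C(Y)|\leq\sum_{v\in C}(\dim\Ker f_v+\dim\Coker f_v).
\]
Each of the $2^{|A|}$ vertices of $C_A(x,y)$ has law $\mu$. So $\delta$ is
$3^n$-Lipschitz for $d$, and it vanishes on block-decomposable modules.
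\end{proof}

The next example proves Theorem~\ref{thm:sharp}. Since
$\delta(M)\leq3^nr\gamma(M)$, it also shows that the second inequality is sharp.

\begin{ex}\label{ex:lines}
Let $P=\{1,\dots,2N\}^n$ and $a\in\{1,\dots,N\}^n$. Let
$W=\field^n/\langle e_1+\dots+e_n\rangle$. Let $W_i(t)$ be $0$,
$\langle e_i\rangle$ or $W$ according as $t<a_i$, $t=a_i$ or $t>a_i$. Define
\[
M_a(x)=W_1(x_1)\cap\dots\cap W_n(x_n),
\]
with inclusions as structure maps.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $C$ be a cube with $a\notin C$, say $a_l\notin C_l$. Every space $W_i(t)$
with $t\in C_i$ is spanned by part of the basis $(e_k)_{k\neq l}$ of $W$. Thus
$M_a|_C$ is a direct sum of indicator modules of products of upward-closed
sets. A cube has at most $2^n$ vertices, so among the $N^n$ choices of $a$
there is one which belongs to the random cube with probability at most
$(2/N)^n$. Fix this $a$ and let $M=M_a^{\oplus m}$.

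Let $t$ be uniform in $\{N+1,\dots,2N\}^n$ and put $t^i=t[i\mapsto a_i]$. For a
module $X$, let $V_i=\Img(X(t^i)\to X(t))$ and
\[
\psi(X)=\EE\Big[\dim\big(V_1\cap(V_2+\dots+V_n)\big)
-\sum_{i\geq2}\dim(V_1\cap V_i)\Big].
\]
If $X$ is block-decomposable, then the $V_i$ are spanned by parts of a common
basis, so $\psi(X)\leq0$. On the other hand $\psi(M)=m$, because $n\geq3$.

The bracket is a fixed integer combination of the ranks of the maps
$\bigoplus_{i\in S}X(t^i)\to X(t)$, for $S\subseteq\{1,\dots,n\}$. Along a
morphism $f$, each rank changes by at most the sum of
$\dim\Ker f_v+\dim\Coker f_v$ over $v\in\{t,t^1,\dots,t^n\}$. The law of each
of these points is at most $2^nN\mu$. Therefore
$|\psi(X)-\psi(Y)|\lesssim N\,d(X,Y)$, and $m\lesssim N\Delta(M)$.
\end{proof}

\subsection*{Outline of the proof}
It remains to prove the second inequality of Theorem~\ref{thm:defect}. Its
algebraic input is Lemma~\ref{lem:horrocks}: over a finite grid, the dimension
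at the top of the non-free part of a module is bounded by the defects of the
cubes containing the top.

In Step~1 (Section~\ref{sec:bases}) we approximate a module by a free one below
a given point, using subgrids of mesh $2^{-l}$ for all $l$. On a random subgrid
of this mesh, the non-free part will have dimension about
$\min(r,2^{nl}\delta)$, and moving it to the next coarser subgrid costs
$2^{-l}$ per dimension. The sum over $l$ produces the exponent $1/n$.

The mean defect gives no control at the top of the whole grid. In Step~2
(Section~\ref{sec:free}) we therefore cut the grid into boxes with random tops,
which shrink geometrically towards the boundary, and we glue the resulting
approximations. This handles a quotient of $M$. In Step~3
(Section~\ref{sec:end}) we treat a submodule by duality, and we show that the
layer in between is close to a direct sum of slab modules.

\section{Preliminaries}
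We begin with two averaging lemmas.

\begin{lem}\label{lem:pullback}
Let $\pi\colon P'\to P$ be a random grid map. Suppose that the law of $\pi(x)$
is at most $\kappa\mu$ when $x$ is drawn, independently of $\pi$, from the
measure of $P'$. Then $\inf_\pi\Delta(\pi^*X)\leq\kappa\Delta(X)$ for every
module $X$ over $P$.
\end{lem}
\begin{proof}
Pull back a zigzag from $X$ to a block-decomposable module. The expected cost
of the result is at most $\kappa$ times the original cost.
\end{proof}

\begin{lem}\label{lem:slabs}
Let $E$ be a module over $(0,1)^n$ and fix $i$. Suppose that for each $l\neq i$
a random edge $e$ in direction $l$ satisfies
$\EE[h_0(e;E)+h_1(e;E)]\leq\sigma$. Then $\Delta(E)\leq(n-1)\sigma$.
\end{lem}
\begin{proof}
Draw $y$ uniformly, and replace the variables $x_l$, $l\neq i$, by the
constants $y_l$ one after the other. If $E'$ is the current module, the next
step is the zigzag
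\[
E'(x)\longleftarrow E'(x[l\mapsto\min(x_l,y_l)])\longrightarrow
E'(x[l\mapsto y_l]).
\]
At each $x$ one arrow is the identity. For uniform $x$ and $y$, the other is
the map of $E$ along a random edge in direction $l$. So each step has expected
cost at most $\sigma$. The final module depends only on $x_i$. By the interval
decomposition of one-parameter modules, it is a direct sum of slab modules.
\end{proof}

A module $X$ over a finite grid $G$ is the direct sum of a free module and of a
module $X'$ without non-zero free summands. By the Krull--Schmidt theorem, the
\emph{non-free part} $X'$ is unique up to isomorphism. Put
$\nf(X)=\dim X'(\max G)$.

\begin{lem}\label{lem:horrocks}
For a module $X$ over a finite grid $G$ we have
$\nf(X)\leq2^n\sum_C\df_C(X)$, where $C$ ranges over the cubes of $G$ with top
vertex $\max G$.
\end{lem}
\begin{proof}
We may assume that $X=X'$. For $a\in G$, let $A(a)$ be the set of those $i$ for
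which $a_i$ is not the least element of its axis. Let $C_a$ be the cube with
top $\max G$ and directions $A(a)$ whose lower coordinate in direction $i$ is
the predecessor of $a_i$. Every cube with top $\max G$ is $C_a$ for exactly one
$a$.

The modules $\field_{v^-}$, $v\in C_a$, with the Koszul differentials form an
injective resolution of $\field_{a^+}$. Indeed, at a point $x$ this complex is
the augmented cochain complex of the simplex with vertex set
$\{i:x_i<a_i\}$, which is acyclic unless $x\geq a$. Since
$\Hom(X,\field_{v^-})=X(v)^*$, we get
\begin{equation}\label{eq:ext}
\dim\Ext^k(X,\field_{a^+})=h_k(C_a;X).
\end{equation}

For a module $Y$ over $G$, let $Y^\dagger$ be the module
$a\mapsto\Hom(Y,\field_{a^+})$ over $G^{\mathrm{op}}$. Take a finite free
resolution $F_\bullet\to X$. Then $F_\bullet^\dagger$ is a complex of free
modules over $G^{\mathrm{op}}$. Denote its cocycles, coboundaries and
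cohomology by $Z^k$, $B^k$ and $E^k$. Thus $Z^0=X^\dagger$ and
$E^k(a)=\Ext^k(X,\field_{a^+})$. Write $\beta_k$ for the total $k$-th Betti
number, that is, the dimension of $\operatorname{Tor}_k$ against the sum of the
simple modules.

No morphism $X\to\field_{a^+}$ is surjective, as it would split. Hence $Z^0$
lies in the radical of $F_0^\dagger$, and $\beta_0(Z^0)=\beta_1(B^1)$. For
$k\geq1$, the exact sequences
\[
0\to B^k\to Z^k\to E^k\to0,\qquad 0\to Z^k\to F_k^\dagger\to B^{k+1}\to0
\]
give
\[
\beta_k(B^k)\leq\beta_{k+1}(E^k)+\beta_k(Z^k)
=\beta_{k+1}(E^k)+\beta_{k+1}(B^{k+1}).
\]
It follows that $\beta_0(X^\dagger)\leq\sum_{k\geq1}\beta_{k+1}(E^k)$.

The simple module at $a$ over $G^{\mathrm{op}}$ has a Koszul resolution with
$\binom{|A(a)|}{k}$ summands in degree $k$, and Betti numbers are subadditive
along a composition series. Moreover $X^\dagger(\min G)=X(\max G)^*$, and
indecomposable free modules have pointwise dimension at most one. With
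\eqref{eq:ext} we obtain
\[
\dim X(\max G)\leq\beta_0(X^\dagger)\leq
\sum_{a\in G}\sum_{k\geq1}\binom{\dim C_a}{k+1}h_k(C_a;X).
\]
The binomial coefficient is at most $2^n$, and it vanishes for
$k\geq\dim C_a$.
\end{proof}

\section{Step 1: graded bases over a box}\label{sec:bases}
Throughout this section, $R=\prod_i(b_i,c_i]$ is a real box with top $c$. It
carries a measure $\nu=\nu_1\otimes\dots\otimes\nu_n$, where $\nu_i$ is the sum
of the Lebesgue measure and of an atom at $c_i$. We fix numbers $\tau_i$ at
least equal to the total mass of $\nu_i$, and put $\tau=\prod_i\tau_i$. For a
module $X$ over $R$, let $V_x=\Img(X(x)\to X(c))$.

\begin{defi}
A \emph{graded basis} of $X$ is a family of vectors $v_k\in X(a_k)$, with
$a_k\in R$, whose images form a basis of $X(c)$. Its \emph{loss} is
\[
\int_R\big(\dim V_x-\#\{k:a_k\leq x\}\big)\,d\nu(x).
\]
We write $\lambda(X)$ for the infimum of the losses of graded bases of $X$.
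\end{defi}

The integrand is non-negative. The function $\lambda$ is subadditive on direct
sums, vanishes on free modules, and satisfies $\lambda(X)\leq\tau\dim X(c)$.
Given $\theta\in\mathbb{R}^n$, define finite subgrids
$G^0\subseteq G^1\subseteq\cdots$ of $R$ by
\begin{equation}\label{eq:grids}
G^l=\prod_i\Big(\{c_i\}\cup
\big((\theta_i+2^{-l}\tau_i\mathbb{Z})\cap(b_i,c_i)\big)\Big).
\end{equation}

\begin{prop}\label{prop:scales}
For every $X$ and $\theta$ we have
$\lambda(X)\leq2n\tau\sum_{l\geq0}2^{-l}\nf(X|_{G^l})$.
\end{prop}
\begin{proof}
Extend a module $Y$ over $G^l$ to $R$ by
$\widehat Y(x)=Y(\lfloor x\rfloor)$. Here $\lfloor x\rfloor$ is the largest
point of $G^l$ below $x$, and $\widehat Y(x)=0$ if there is none. Free modules
extend to free modules. We claim that every module $X$ over $R$ satisfies
\begin{equation}\label{eq:round}
\lambda(X)\leq\lambda\big(\widehat{X|_{G^l}}\big)+n2^{-l}\tau\dim X(c).
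\end{equation}

The structure maps give a morphism $\widehat{X|_{G^l}}\to X$ which is the
identity at $c$. It takes graded bases to graded bases, and it increases the
loss by $\int(\varphi(x)-\varphi(\lfloor x\rfloor))\,d\nu$. Here
$\varphi(x)=\dim V_x$, and $\varphi$ is taken to be zero at undefined points
and whenever a coordinate is at most $b_i$. Round one coordinate at a time. In
the $i$-th variable, $\varphi$ is non-decreasing and the atom is not moved. So
the integral over this variable is at most
\[
\int_{b_i}^{c_i}\big(\varphi(t)-\varphi(t-2^{-l}\tau_i)\big)\,dt
\leq2^{-l}\tau_i\dim X(c).
\]
Integrating over the other variables and summing over $i$ proves
\eqref{eq:round}.

Let $Y^l$ be the non-free part of $X|_{G^l}$. Free modules over $G^l$ restrict
to free modules over $G^{l-1}$. By the Krull--Schmidt theorem,
$Y^l|_{G^{l-1}}$ is thus the direct sum of $Y^{l-1}$ and a free module.
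Applying \eqref{eq:round} to $\widehat{Y^l}$ gives, for $l\geq1$,
\[
\lambda(\widehat{Y^l})\leq\lambda(\widehat{Y^{l-1}})
+n2^{1-l}\tau\nf(X|_{G^l}).
\]
Also $\lambda(\widehat{Y^0})\leq\tau\nf(X|_{G^0})$, and
$\lambda(X)\leq\lambda(\widehat{Y^L})+n2^{-L}\tau\dim X(c)$ by
\eqref{eq:round}. Add these inequalities and let $L\to\infty$.
\end{proof}

We also need to pass to quotients.

\begin{lem}\label{lem:prune}
Let $X\to X'$ be an epimorphism of modules over $R$, with kernel
$Y\subseteq X(c)$ at $c$. For every $i$, writing $x'=c[i\mapsto x_i]$, we have
\[
\lambda(X')\leq\lambda(X)+
\int_R\big(\dim(Y\cap V_{x'})-\dim(Y\cap V_x)\big)\,d\nu(x).
\]
\end{lem}
\begin{proof}
Order a graded basis of $X$ by increasing $i$-th coordinate of $a_k$. Discard
$v_k$ if its image in $X(c)/Y$ lies in the span of the earlier ones. The
remaining vectors give a graded basis of $X'$. The $v_k$ with $a_k\leq x'$ form
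an initial segment, and their images span a subspace of $V_{x'}$. So at most
$\dim(Y\cap V_{x'})$ of them are discarded, and the same bound holds for those
with $a_k\leq x$. Finally, the image of $X'(x)$ in $X'(c)$ has dimension
$\dim V_x-\dim(Y\cap V_x)$.
\end{proof}

\section{Step 2: approximation by free modules}\label{sec:free}
Let $M$ be a module over $\Omega=(0,1)^n$ of pointwise dimension at most $r$,
and put $\delta=\delta(M)$. Let $Z_1,\dots,Z_n$ be submodules of $M$. One may
think of $Z_i$ as the elements which die along the $i$-th axis. For an edge $e$
in direction $l$, put
\[
g(e)=h_1(e;M/Z_l)+\sum_{i\neq l}h_0(e;Z_i).
\]

\begin{prop}\label{prop:free}
Suppose that $\EE\,g(e)\leq\sigma$ for a random edge $e$ in each direction.
Then
\[
\fr\big(M/(Z_1+\dots+Z_n)\big)\lesssim r^{1-1/n}\delta^{1/n}+\sqrt{r\sigma}.
\]
\end{prop}

We set up the boxes in Section~\ref{sec:boxes}, prove two deterministic
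estimates in Section~\ref{sec:estimates}, and average them in
Section~\ref{sec:average}. Write $Z_{\leq i}=Z_1+\dots+Z_i$ and
$M^i=M/Z_{\leq i}$, with $M^0=M$.

\subsection{Random boxes}\label{sec:boxes}
For each axis $i$ and each integer $m\geq0$, draw $c_{i,m}$ uniformly from
\[
S_m=(1-2^{-m},\,1-2^{-m-1}),
\]
all independently. Put $c_{i,-1}=0$ and $S_{-1}=\emptyset$. For a multi-index
$j\in\mathbb{Z}_{\geq0}^n$ we write
\[
b_i=c_{i,j_i-1},\qquad c_i=c_{i,j_i},\qquad R_j=\prod_i(b_i,c_i],\qquad
\rho_j=2^{-(j_1+\dots+j_n)},
\]
leaving the dependence of $b$ and $c$ on $j$ implicit. Let $\nu^j$ be the image
of the Lebesgue measure of $\prod_i(b_i,1)$ under the coordinatewise minimum
$x\mapsto x\wedge c$. It is a measure on $R_j$ as in Section~\ref{sec:bases},
with $\tau_i=2^{1-j_i}$ and $\tau=2^n\rho_j$.

For $x\in R_j$, let $D_j(x)$ be the cube with factors
$\{b_i,x_i\}\setminus\{0\}$. A module $X$ over $\Omega$ gives a module $X_j$
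over $R_j$ by
\[
X_j(x)=H_0(D_j(x);X)
=X(x)\Big/\sum_{i:\,j_i>0}\Img\big(X(x[i\mapsto b_i])\to X(x)\big).
\]
The functor $X\mapsto X_j$ is right exact. By constructibility, $X_j=0$ for all
but finitely many $j$.

Two error terms will occur. First, call a cube \emph{$(j,x)$-admissible} if its
$i$-th factor is contained in $\{b_i,x_i,c_i\}\setminus\{0\}$ for every $i$.
Put
\[
\varepsilon_j(x)=\sum_C\df_C(M)+\sum_eg(e),
\]
where the sums range over the $(j,x)$-admissible cubes and edges. Second, for
each $j$ draw $\theta_i$ uniformly from $(0,\tau_i)$, independently of
everything else. Define $G^l\subseteq R_j$ by \eqref{eq:grids}. Let
$\widetilde G^l$ be obtained from $G^l$ by adding $b_i$ to the $i$-th axis
whenever $j_i>0$. Put
\[
\Theta_j=\rho_j\sum_{l\geq0}2^{-l}
\min\Big(r,\sum_{C\subseteq\widetilde G^l,\ \max C=c}\df_C(M)\Big).
\]

\subsection{Deterministic estimates}\label{sec:estimates}

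\begin{lem}\label{lem:h1}
Let $x\in R_j$ and $1\leq i\leq n$.
\begin{enumerate}
\item Let $C$ be a $(j,x)$-admissible cube. If $C$ is an edge, assume that its
direction is at most $i$. Then $h_1(C;M^i)\leq\varepsilon_j(x)$.
\item Let $y<y'$ be an edge of $C(x,c)$ in a direction $l\leq i$. Then the
kernel of $M^i_j(y)\to M^i_j(y')$ has dimension at most $\varepsilon_j(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There is nothing to prove if $\dim C=0$. If $\dim C\geq2$, then (K1) gives
\[
h_1(C;M^i)\leq h_1(C;M)+\sum_{k\leq i}h_0(C;Z_k).
\]
The first term is at most $\df_C(M)$. For each $k$, some edge $e$ of $C$ ending
at $\max C$ has a direction other than $k$, and $h_0(C;Z_k)\leq h_0(e;Z_k)$.

If $C$ is an edge in direction $l\leq i$, apply (K1) to
$0\to Z_{\leq i}/Z_l\to M/Z_l\to M^i\to0$. The left term is a quotient of the
direct sum of the $Z_k$ with $k\leq i$ and $k\neq l$. So
$h_1(C;M^i)\leq g(C)$.

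(2) By (K2), the kernel is a quotient of $H_1(C;M^i)$, where $C$ is $D_j(y)$
with its $l$-th factor replaced by $\{y_l,y'_l\}$. Now apply (1).
\end{proof}

\begin{lem}\label{lem:onebox}
For every $j$ we have
$\lambda(M^n_j)\lesssim\Theta_j+\int\varepsilon_j\,d\nu^j$.
\end{lem}
\begin{proof}
The formula for $X_j$ also defines an additive functor from modules over
$\widetilde G^l$ to modules over $G^l$. It sends $\field_{a^+}$ to a free
module if $a\in G^l$, and to zero otherwise. It does not increase the dimension
at $c$. Hence $\nf(M_j|_{G^l})\leq\nf(M|_{\widetilde G^l})\leq r$. By
Lemma~\ref{lem:horrocks} and Proposition~\ref{prop:scales},
$\lambda(M^0_j)\lesssim\Theta_j$.

Now apply Lemma~\ref{lem:prune} with index $i$ to $X=M_j^{i-1}\to X'=M^i_j$,
for $i=1,\dots,n$ in turn. It suffices to bound the integrand by
$2\varepsilon_j(x)$. Consider the subspaces
$L_1\subseteq L_2\subseteq L_3$ of $X(x')$, where $L_1$ is the image of
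$Z_i(x)$, $L_2$ is the image of $Z_i(x')$, and $L_3$ is the preimage of $Y$.

By right exactness, $L_2$ is the kernel of $X(x')\to X'(x')$. So $L_3/L_2$ is
the kernel of $X'(x')\to X'(c)$, and its dimension is at most
$\varepsilon_j(x)$ by Lemma~\ref{lem:h1}(2). The map $Z_i(x)\to Z_i(x')$ is a
composite of maps along distinct admissible edges in directions other than
$i$. So $\dim L_2/L_1\leq\varepsilon_j(x)$. Finally, the map to $X(c)$ sends
$L_3$ onto $Y\cap V_{x'}$ and $L_1$ into $Y\cap V_x$.
\end{proof}

\begin{lem}\label{lem:glue}
We have
$\fr(M^n)\lesssim\sum_j\big(\lambda(M^n_j)+\int\varepsilon_j\,d\nu^j\big)$.
\end{lem}
\begin{proof}
Fix $x\in\Omega$. Sums at the point $x$ range over the finitely many $j$ such
that $b_i<x_i$ for all $i$, and we write $x^j=x\wedge c\in R_j$. Every module
$X$ over $\Omega$ satisfies
\begin{equation}\label{eq:morse}
\sum_j\big(\dim X_j(x^j)-h_1(D_j(x^j);X)\big)\leq\dim X(x)
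\leq\sum_j\dim X_j(x^j).
\end{equation}
To see this, apply the first part of (K2) to one axis after the other, at the
points $c_{i,m}<x_i$. This exhibits $X(x)$ as an iterated extension, by exact
triangles, of the complexes $K_{D_j(x^j)}(X)$. On triangles of complexes in
non-negative degrees, the long exact sequence shows that $\dim H_0$ is
subadditive and $\dim H_0-\dim H_1$ is superadditive. This proves
\eqref{eq:morse}.

Choose a graded basis of each $M^n_j$, of loss $\lambda_j$. For $y\in R_j$, let
$f_j(y)$ be the number of its vectors with $a_k\leq y$. Lifting each vector to
$M^n(a_k)$ defines a morphism $f\colon F\to M^n$ with $F$ free and
$\dim F(x)=\sum_jf_j(x^j)$.

The $f_j(y)$ vectors just counted are independent in $M^n_j(y)$, and they
vanish in its quotient $(\Coker f)_j(y)$. By Lemma~\ref{lem:h1}(2), the kernel
of $M^n_j(y)\to M^n_j(c)$ has dimension at most $n\varepsilon_j(y)$. Apply the
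right inequality of \eqref{eq:morse} to $\Coker f$ and integrate over $x$:
\[
\|\Coker f\|\leq\sum_j\int\big(\dim M^n_j(y)-f_j(y)\big)\,d\nu^j(y)
\leq\sum_j\Big(\lambda_j+n\int\varepsilon_j\,d\nu^j\Big).
\]
Since $f_j\leq\dim M_j^n$, the left inequality of \eqref{eq:morse} for $M^n$
and Lemma~\ref{lem:h1}(1) give
\[
\|F\|\leq\|M^n\|+\sum_j\int\varepsilon_j\,d\nu^j.
\]
As $\|\Ker f\|=\|F\|-\|M^n\|+\|\Coker f\|$, the cost of $f$ is
$\lesssim\sum_j(\lambda_j+\int\varepsilon_j\,d\nu^j)$. Take the infimum over
the graded bases of the finitely many non-zero $M^n_j$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:free}}\label{sec:average}
By Lemmas~\ref{lem:onebox} and~\ref{lem:glue}, it suffices to bound the
expectation of $\sum_j(\Theta_j+\int\varepsilon_j\,d\nu^j)$. Put
$\Lambda=r^{1-1/n}\delta^{1/n}$. Since $n\geq3$, we have
\begin{equation}\label{eq:sum}
\sum_j\rho_j^{1-2/n}\lesssim1.
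\end{equation}

\emph{The terms $\Theta_j$.} The variable $c_i$ has density
$\lesssim2^{j_i}$, and so does $b_i$ when $j_i>0$. The expected counting
measure of $\theta_i+2^{-l}\tau_i\mathbb{Z}$ has density $2^{l+j_i-1}$. By
independence, the inner sum in the definition of $\Theta_j$ has expectation
$\lesssim2^{nl}\rho_j^{-2}\delta$. For every $D\geq0$, splitting the sum at the
point where $2^{nl}D$ passes $r$ shows that
$\sum_l2^{-l}\min(r,2^{nl}D)\lesssim r^{1-1/n}D^{1/n}$. Hence
$\EE\,\Theta_j\lesssim\rho_j^{1-2/n}\Lambda$, and these terms add up to
$\lesssim\Lambda$ by \eqref{eq:sum}.

\emph{The law of admissible cubes.} Consider an axis $i$ and put $m=j_i$. Take
the expectation over $b_i,c_i$ and integrate over $x_i$ against the $i$-th
factor of $\nu^j$. This gives a measure on triples $(b_i,x_i,c_i)$, where we
omit $b_i$ if $m=0$. The factor of $\nu^j$ is the Lebesgue measure plus an atom
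at $c_i$, with total mass at most $2^{1-m}$. The variables $b_i,c_i$ are
independent with densities $\lesssim2^m$. Therefore:
\begin{itemize}
\item each single entry has density $\lesssim1$, supported in the closure of
$S_{m-1}\cup S_m$;
\item each pair of entries has density $\lesssim2^m$ off the diagonal.
\end{itemize}
Over all axes we get the product of these measures. There are $\lesssim1$ ways
to select the entries that form an admissible cube.

\emph{The defects in $\varepsilon_j$.} By these density bounds, their
contribution to $\EE\int\varepsilon_j\,d\nu^j$ is $\lesssim\delta/\rho_j$. It
is also $\lesssim r\rho_j$, because defects are at most $2^nr$. Now
$\min(r\rho_j,\delta/\rho_j)\leq\rho_j^{1-2/n}\Lambda$, so the total is
$\lesssim\Lambda$ by \eqref{eq:sum}.

\emph{The edges in $\varepsilon_j$.} Fix a direction $l$ and $m\geq0$. Add up
the contributions of the edges in direction $l$, over all $j$ with $j_l=m$. On
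each of the other axes, almost every point lies in at most two of the supports
$S_{j_i-1}\cup S_{j_i}$. So the sum is $\lesssim2^m\sigma$. It is also
$\lesssim2^{-m}r$, because $g\leq nr$. Finally,
$\sum_m\min(2^{-m}r,2^m\sigma)\lesssim\sqrt{r\sigma}$.\qed

\section{Step 3: assembling the blocks}\label{sec:end}
We now prove the upper bound over $\Omega$, and then deduce
Theorems~\ref{thm:defect} and~\ref{thm:exact}.

\begin{prop}\label{prop:end}
Let $M$ be a module over $\Omega$ of pointwise dimension at most $r$, and let
$\eta>0$ satisfy $\delta(M)\leq r\eta^n$. Then $\Delta(M)\lesssim r\eta$.
\end{prop}

As $\Delta(M)\leq r$, we may assume that $\eta<1/4$. Let $Q=(\eta,1-\eta)^n$
and $M'=M|_Q$. Then $\delta(M')\lesssim r\eta^n$. After rescaling,
Lemma~\ref{lem:slabs} and Proposition~\ref{prop:free} apply over $Q$ and over
$Q^{\mathrm{op}}$.

\subsection{Kernel and image submodules}
Given $\alpha_i\in(0,\eta)$ and $\omega_i\in(1-\eta,1)$, define submodules of
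$M'$ by
\[
N_i(x)=\Ker\big(M(x)\to M(x[i\mapsto\omega_i])\big),\quad
I_i(x)=\Img\big(M(x[i\mapsto\alpha_i])\to M(x)\big).
\]
Along edges in direction $i$, the maps of $M'/N_i$ are injective and those of
$I_i$ are surjective. Let $\phi_{li}\colon N_i\to M'/I_l$ be the natural
morphism.

\begin{lem}\label{lem:anchors}
The $\alpha_i$ and $\omega_i$ can be chosen so that, for all $i\neq l$ and a
random edge $e$ of $Q$ in direction $l$,
\[
\EE\,h_0(e;N_i)\lesssim r\eta^2,\qquad
\EE\,h_1(e;M'/I_i)\lesssim r\eta^2,\qquad
\|\Img\phi_{li}\|\lesssim r\eta.
\]
\end{lem}
\begin{proof}
Let $e=C_{\{l\}}(x,y)$. We describe squares in the directions $i,l$ by these
two factors, the other coordinates being those of $x$. The long exact sequences
of (K2) give
\begin{align*}
h_0(e;N_i)&\leq h_1(\{x_i,\omega_i\}\times\{x_l,y_l\};M),\\
h_1(e;M'/I_i)&\leq h_1(\{\alpha_i,x_i\}\times\{x_l,y_l\};M),\\
\rank(\phi_{li})_x&\leq h_1(\{x_i,\omega_i\}\times\{\alpha_l,x_l\};M).
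\end{align*}
For the last line, extend the definition of $N_i$ to the point
$x[l\mapsto\alpha_l]$, and note that $(\phi_{li})_x$ factors through the
cokernel of $N_i(x[l\mapsto\alpha_l])\to N_i(x)$.

Draw all $\alpha_i,\omega_i$ uniformly and independently. The laws of the first
two squares have density $\lesssim\eta^{-1}$, and that of the third has density
$\lesssim\eta^{-2}$. Since $\delta(M)\leq r\eta^3$, the three bounds hold on
average. There are $3n(n-1)$ of them, so by Markov's inequality some choice
satisfies them all, with a larger constant.
\end{proof}

Fix such a choice, and put $N=\sum_iN_i$ and $U=\bigcap_iI_i$. We examine the
three layers of the filtration $U\subseteq N+U\subseteq M'$.

\begin{lem}\label{lem:layers}
Each of $\fr(M'/(N+U))$, $\fr(U^*)$ and $\Delta((N+U)/U)$ is $\lesssim r\eta$.
\end{lem}
\begin{proof}
Let $e$ be an edge in direction $l$. We have $h_0(e;I_l)=0$, and $I_l/U$ embeds
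in $\bigoplus_{i\neq l}M'/I_i$. So (K1) gives
$h_0(e;U)\leq\sum_{i\neq l}h_1(e;M'/I_i)$. Put $Z_i=N_i+U$. Then
\[
h_0(e;Z_i)\leq h_0(e;N_i)+h_0(e;U),\qquad h_1(e;M'/Z_l)\leq h_0(e;U).
\]
The second inequality holds because $h_1(e;M'/N_l)=0$ and $Z_l/N_l$ is a
quotient of $U$. By Lemma~\ref{lem:anchors}, Proposition~\ref{prop:free}
applies with $\sigma\lesssim r\eta^2$. This gives the first bound.

Next, apply Proposition~\ref{prop:free} to $(M')^*$ and its submodules
$Z_i=(M'/I_i)^*$. The quotient by their sum is $U^*$. By (K3),
$g(e)=h_0(e;I_l)+\sum_{i\neq l}h_1(e;M'/I_i)$. So again
$\sigma\lesssim r\eta^2$, which gives the second bound.

Finally, $(N+U)/U$ is isomorphic to the image of
$\phi=(\phi_{li})\colon\bigoplus_iN_i\to\bigoplus_lM'/I_l$. Let $\phi'$ be the
diagonal part of $\phi$. The inclusions of $\Img\phi$ and $\Img\phi'$ into
their sum each cost at most $\|\Img(\phi-\phi')\|\lesssim r\eta$. Now
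$\Img\phi'=\bigoplus_i\Img\phi_{ii}$, and $\Img\phi_{ii}$ is both a quotient of
$N_i$ and a submodule of $M'/I_i$. By Lemmas~\ref{lem:anchors}
and~\ref{lem:slabs}, $\Delta(\Img\phi_{ii})\lesssim r\eta^2$. The third bound
follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:end} and Theorem~\ref{thm:defect}}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
Lemma~\ref{lem:layers} provides morphisms $f\colon F\to M'/(N+U)$ and
$f'\colon U\to F'$ of cost $\lesssim r\eta$, with $F$ free and $F'$ cofree.
Lift $f$ to $M'$ and extend $f'$ to $N+U$. The resulting morphisms
\[
F\oplus(N+U)\longrightarrow M',\qquad N+U\longrightarrow F'\oplus(N+U)/U
\]
have kernels and cokernels isomorphic to those of $f$ and $f'$ respectively. So
$M'$ is at distance $\lesssim r\eta$ from $F\oplus F'\oplus(N+U)/U$, and
$\Delta(M')\lesssim r\eta$.

To return to $\Omega$, draw $s_i\in(\eta,2\eta)$ and $t_i\in(1-2\eta,1-\eta)$
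uniformly and independently. Define $\pi\colon\Omega\to Q$ by
$\pi(x)_i=\min(\max(x_i,s_i),t_i)$. For uniform $x$, the law of $\pi(x)$ has
density at most $3^n$. By Lemma~\ref{lem:pullback}, some $\pi$ satisfies
$\Delta(\pi^*M')\lesssim r\eta$. The arrows of the zigzag
\[
M(x)\longleftarrow M(x\wedge\pi(x))\longrightarrow M(\pi(x))
\]
are identities outside a set of measure at most $4n\eta$. Hence
$d(M,\pi^*M')\lesssim r\eta$.
\end{proof}

\begin{proof}[Proof of the second inequality of Theorem~\ref{thm:defect}]
Let $q\colon\Omega\to P$ be a grid map such that the fibre of $q_i$ over
$t\in T_i$ has length $\mu_i(t)$. If $q$ collapses a direction of a cube, then
the Koszul complex of $q^*M$ on that cube is acyclic by (K2). Hence
$\delta(q^*M)=\delta(M)$. Taking the infimum over $\eta$ in
Proposition~\ref{prop:end} gives
$\Delta(q^*M)\lesssim r^{1-1/n}\delta(M)^{1/n}$.

Choose a point uniformly and independently in each fibre of each $q_i$. This
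defines a random grid map $\pi\colon P\to\Omega$ with $\pi^*q^*M=M$. It
satisfies the hypothesis of Lemma~\ref{lem:pullback} with $\kappa=1$, so
$\Delta(M)\leq\Delta(q^*M)$.
\end{proof}

\subsection{Recovering the exact characterization}\label{sec:recover}
We finish by deducing the non-trivial implication of Theorem~\ref{thm:exact}
from Theorem~\ref{thm:main}. Let $P$ be any grid. Let $M$ be a pointwise
finite-dimensional module, not necessarily constructible, whose restrictions to
cubes are block-decomposable.

On a finite subgrid $G$ with the uniform measure, Theorem~\ref{thm:main} gives
$\Delta(M|_G)=0$. A morphism of cost less than $1/|G|$ is an isomorphism, so
$M|_G$ is block-decomposable. This property passes to the summands of $M$ by
the Krull--Schmidt theorem. Every pointwise finite-dimensional module over a
poset is a direct sum of indecomposables \cite{BCB}, so we may assume that $M$
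is indecomposable.

We use the fact that a directed inverse system of non-empty finite sets, or of
non-empty finite-dimensional affine spaces, has a non-empty limit
\cite[III, \S7.4]{Bou}. Fix $p$ with $M(p)\neq0$, and let $G$ range over the
finite subgrids containing $p$. The blocks of $G$ which contain $p$ and support
a summand of $M|_G$ form such a system of finite sets. So there is
$B\subseteq P$ such that $B\cap G$ is one of these blocks for every $G$. The
set $B$ is a block, since a failure would be visible on a finite subgrid.

Let $V_G\subseteq M(p)$ consist of the vectors $u_p(1)$ for morphisms
$u\colon\field_B|_G\to M|_G$. Let $V'_G\subseteq M(p)^*$ consist of the forms
$u'_p$ for morphisms $u'\colon M|_G\to\field_B|_G$. These subspaces decrease as
$G$ grows, so they are constant from some $G_0$ on. Choose $v\in V_{G_0}$ and
$v'\in V'_{G_0}$ with $v'(v)=1$. The affine spaces $\{u:u_p(1)=v\}$ and
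$\{u':u'_p=v'\}$ are non-empty for all $G$. Passing to the limit gives
morphisms $\field_B\to M\to\field_B$ whose composite is the identity at $p$,
hence everywhere. Thus $M\cong\field_B$.\qed

\end{document}
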